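\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dn}{d^\nabla}
\newcommand{\Lie}{\mathcal{L}_X}
\newcommand{\sfL}{\mathsf{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ssupp}{sing\,supp}

\title{A local vertex for perturbative BF theory in Anosov gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

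\begin{document}

\begin{abstract}
Schiavina and Stucker recovered the twisted Ruelle zeta function of a contact Anosov flow from the Feynman expansion of a nonlocal, quadratic perturbation of $BF$ theory. We give a simpler proof of their theorem. The only component of the interaction that is contracted with the propagator turns out to be local: it is exterior multiplication by the contact form. Each loop is then a finite sum over closed orbits, and the loops add up to an exponential series.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Quantising a topological field theory requires a choice of gauge, and different choices can express the result in terms of very different mathematical objects. For Abelian $BF$ theory, the gauge defined by a Riemannian metric leads to the analytic torsion, as Schwarz discovered \cite{Sch78}. Hadfield, Kandel and Schiavina \cite{HKS20} used a contact Anosov vector field $X$ instead, and obtained the value at zero of the twisted Ruelle zeta function $\zeta_X$. The dependence on the gauge is investigated in \cite{SS25}, and the analogous construction for Morse--Smale flows in \cite{MS26}.

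Schiavina and Stucker \cite{SS23} went from this single value to the whole function. On a manifold of dimension $2m+1$, they added to the action $\hbar$ times the functional $\digamma_X(\A,\B)=\int_M\langle\B\wedge\Lie^{-1}\dn\A\rangle_E$, and showed that the resulting Feynman diagrams sum to
\[
\bigl\langle e^{i\digamma_X}\bigr\rangle_{\sfL_X}=\bigl(\zeta_X(\hbar)/\zeta_X(0)\bigr)^{(-1)^m}.
\]
The difficulty lies in the vertex $\Lie^{-1}\dn$, which is nonlocal and need not preserve smooth forms. Their proof, the only one we know of, writes each loop as the flat trace of a composition involving several such operators. It removes these by a projection lemma based on the cyclicity of the flat trace, identifies what is left with derivatives of flat determinants in each form degree, and concludes with the determinant representation of $\zeta_X$.

Here the nonlocality is removed before any composition or trace is taken. The propagator begins and ends with a fibrewise projection, and between these two projections the vertex equals $\alpha\wedge$, where $\alpha$ is the contact form. This is a pointwise identity of Schwartz kernels. Once it is applied, a loop involves only the flow, and one delta function integral evaluates it. The expectation value is thus obtained without composing operators that take values in distributions, without the cyclicity of the flat trace, and without flat determinants.

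The model and its Feynman rules are those of \cite{SS23}, which builds on \cite{Cos11}. The homotopy identity and the projection that we use also occur there \cite[Remark 3.17 and Lemma 3.26]{SS23}. What we add is the observation that together they make the vertex local. The delta function integral is Guillemin's \cite{Gui77}, and we include its proof. Apart from the calculus of distributions, we quote the facts needed for the statement to make sense (Theorem \ref{thm:input}) and the wavefront bound for $\Lie^{-1}$ of \cite{DZ16}. That bound plays no part in evaluating the diagrams. It serves only to check the existence criterion of \cite{SS23} on the components of the vertex that get multiplied by zero.

Section \ref{sec:setting} sets up the geometry and the perturbative expansion. In Section \ref{sec:main} we localise the vertex, and derive first the formula for the partition function (Theorem \ref{thm:PF}) and then the main result, on the expectation value (Theorem \ref{thm:main}). The existence criterion is checked in Appendix \ref{app:WF}.

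\section{Perturbation Theory in the Contact Gauge}\label{sec:setting}

In this section we fix the notation and define the quantities to be computed.

\subsection{Anosov data and the Ruelle zeta function}

Let $M$ be a closed connected manifold of dimension $n=2m+1$, with a contact form $\alpha$ whose Reeb vector field $X$ generates an Anosov flow $\varphi_t$. Thus there is an invariant splitting $TM=\R X\oplus T_s\oplus T_u$, with $T_s$ exponentially contracted in positive time and $T_u$ in negative time. Both bundles have rank $m$ and, as in \cite{SS23}, are assumed orientable. Let $E\to M$ be a Hermitian bundle of rank $r$ with a flat unitary connection $\nabla$. On $\Omega^\bullet(M,E)$ we consider
\[
\iota=\iota_X,\qquad a=\alpha\wedge,\qquad \Lie=\iota\dn+\dn\iota,\qquad \Pi=\iota a .
\]
Since $\iota^2=a^2=0$ and $\iota a+a\iota=1$, the bundle map $\Pi$ is a degree-preserving projection onto $\ker\iota=\operatorname{im}\iota$, and $1-\Pi=a\iota$. Note that $\iota$ commutes with $\Lie$.

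Let $\mathcal P$ be the set of prime closed orbits. For $\gamma\in\mathcal P$, let $\ell_\gamma$ be its period and $\rho_\gamma$ the holonomy along it. By a \emph{period} we mean any number $j\ell_\gamma$ with $j\ge1$. For large $\Re\lambda$ the twisted Ruelle zeta function is $\zeta_X(\lambda)=\prod_{\gamma\in\mathcal P}\det(1-\rho_\gamma e^{-\lambda\ell_\gamma})$, so that
\begin{equation}\label{eq:logzeta}
\log\zeta_X(\lambda)=-\sum_{\gamma\in\mathcal P}\sum_{j\ge1}\frac{\tr\rho_\gamma^j}{j}\,e^{-\lambda j\ell_\gamma}.
\end{equation}

\begin{thm}[\cite{BL07,GLP13,DZ16,DGRS20}]\label{thm:input}
There is $C>0$ with $\sum_{\gamma,j}e^{-Cj\ell_\gamma}<\infty$. The function $\zeta_X$, and the resolvent $R(\lambda)=\int_0^\infty e^{-t(\Lie+\lambda)}dt$ as a map from smooth to distributional forms, continue meromorphically to $\mathbb C$. If $R$ has no pole at $0$, then $\zeta_X$ has neither a pole nor a zero there.
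\end{thm}

The first assertion follows from \cite[Lemma 2.2]{DZ16}. For the last, see \cite[Theorem 2]{DGRS20} and the discussion after it.

\begin{assumption}
Zero is not a Pollicott--Ruelle resonance, that is, not a pole of $R$.
\end{assumption}

We write $\Lie^{-1}=R(0)$. The identities $\iota R(\lambda)=R(\lambda)\iota$ and $R(\lambda)(\Lie+\lambda)=1$ continue analytically from large $\Re\lambda$, so on smooth forms
\begin{equation}\label{eq:R}
\iota\Lie^{-1}=\Lie^{-1}\iota,\qquad \Lie^{-1}\Lie=1 .
\end{equation}

\subsection{BF theory and its Feynman rules}

The fields of twisted Abelian $BF$ theory are pairs $(\A,\B)\in\Omega^\bullet(M,E)[1]\oplus\Omega^\bullet(M,E)[n-2]$. Both shifts are odd, so a $k$-form has the parity of $k+1$. The perturbed action is
\[
S_\hbar=\int_M\langle\B\wedge\dn\A\rangle_E+\hbar\,\digamma_X,\qquad
\digamma_X=\int_M\langle\B\wedge W\A\rangle_E,\qquad W=\Lie^{-1}\dn,
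\]
and the contact gauge is the subspace $\sfL_X=\{\iota\A=\iota\B=0\}$.

For a bounded measurable function $f$ with compact support in $(0,\infty)$, put
\[
U_f=\int_0^\infty f(t)\,e^{-t\Lie}\,dt,\qquad P_f=\iota\,U_f=U_f\,\iota .
\]
The propagator between the scales $L_1$ and $L_2$, with infrared regulator $\lambda$, is $P_f$ for $f=e^{-\lambda t}\mathbf 1_{[L_1,L_2]}$. We call $f$ \emph{admissible} if no finite sum of points of $\ssupp f$, repetitions allowed, is a period. Smooth functions are admissible. So is $e^{-\lambda t}\mathbf 1_{[L_1,L_2]}$, for all $0<L_1<L_2$ outside a countable union of lines.

We identify operators with their Schwartz kernels, using a fixed volume form. In a Feynman diagram, let $u_P$ be the tensor product of the propagators and external fields, and $u_I$ that of the vertices. Following \cite[Definition 2.15]{SS23}, the weight of the diagram is the integral of the fibrewise contracted product $u_Iu_P$, provided that H\"ormander's criterion \cite[Theorem 8.2.10]{Hor} holds:
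\begin{equation}\label{eq:criterion}
\WF(u_P)+\WF(u_I)\ \text{ does not meet the zero section.}
\end{equation}

\begin{prop}\label{prop:WF}
If $f$ is admissible, then \eqref{eq:criterion} holds for every connected diagram with propagator $P_f$ and bivalent vertex $Y$, where $Y=a$ or $Y=W$.
\end{prop}

The proof is in Appendix \ref{app:WF}. A connected diagram with bivalent vertices is a chain or a loop, and chains vanish when the external fields are set to zero. With $\str=\sum_k(-1)^k\tr_{\wedge^kT^*M\otimes E}$, the contraction for the loop with $N$ vertices is
\begin{equation}\label{eq:weight}
w_N(f,Y)=\int_{M^{2N}}\str\bigl(P_f(x_1,y_1)\,Y(y_1,x_2)\cdots P_f(x_N,y_N)\,Y(y_N,x_1)\bigr).
\end{equation}
Each vertex carries a factor $i\hbar$, each edge a factor $i$, and the loop a factor $\hbar$. The two orientations of the loop and its $2N$ symmetries give $1/N$, and the shifted parity gives a sign $-1$. The sum of the connected diagrams without external fields is therefore the formal series
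\begin{equation}\label{eq:Gamma}
\Gamma(f)=\hbar\sum_{N\ge1}\frac{(-1)^{N-1}\hbar^N}{N}\,w_N(f,W),
\end{equation}
in agreement with \cite[Section 3.6]{SS23}.

\begin{defn}[Expectation value]\label{def:exp}
Let $\chi_k$ be admissible cutoffs, sharp or smooth, with $0\le\chi_k\le1$ and $\chi_k\to1$ pointwise on $(0,\infty)$. For large $\Re\lambda$ let $\Gamma^\lambda=\lim_k\Gamma(e^{-\lambda t}\chi_k)$, and let $\Gamma^0$ be its analytic continuation to $\lambda=0$, both taken order by order in $\hbar$. Then
\[
\bigl\langle e^{i\digamma_X}\bigr\rangle_{\sfL_X}=\exp(\Gamma^0/\hbar).
\]
\end{defn}

The existence of the limit and of the continuation, and their independence of the cutoffs, will be part of the result.

\section{The Ruelle Zeta Function from a Local Vertex}\label{sec:main}

\subsection{Locality of the perturbing functional}

The proof rests on the following identities.

\begin{lemma}\label{lem:local}
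We have $P_f=\Pi P_f(1-\Pi)$ and $(1-\Pi)W\Pi=a$. Consequently, for admissible $f$,
\[
w_N(f,W)=w_N(f,a).
\]
\end{lemma}

\begin{proof}
The operator $P_f=\iota U_f=U_f\iota$ takes values in $\ker\iota$ and vanishes on $\ker\iota$, which is the first identity. Since $\iota\Pi=0$, equation \eqref{eq:R} gives $\iota W\Pi=\Lie^{-1}\iota\dn\Pi=\Lie^{-1}\Lie\Pi=\Pi$. Hence
\[
(1-\Pi)W\Pi=a\iota W\Pi=a\Pi=a(1-a\iota)=a .
\]
In \eqref{eq:weight}, write each $P_f(x,y)$ as $\Pi(x)P_f(x,y)(1-\Pi(y))$. The projections are smooth matrices, so they can be moved from one factor of a product of distributions to the other. Attach each to the adjacent vertex; the first passes to the last vertex because the fibrewise supertrace is cyclic for even matrices. Every $W$ is then replaced by $(1-\Pi)W\Pi=a$.
\end{proof}

\begin{rmk}[The gauge-fixed action]
If $(\A,\B)\in\sfL_X$, then $\iota$ annihilates $\langle\B\wedge(W-a)\A\rangle_E$, so this form has no component of top degree. Thus
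\[
S_\hbar|_{\sfL_X}=\int_M\langle\B\wedge(\dn+\hbar\,\alpha\wedge)\A\rangle_E .
\]
This is the $BF$ action of the connection $\nabla+\hbar\alpha$. Its holonomy along $\gamma$ is $e^{-\hbar\ell_\gamma}\rho_\gamma$, which explains why $\hbar$ becomes the argument of $\zeta_X$. If the action is restricted to $\sfL_X$ before it is expanded, the vertex is $a$ from the outset, and \eqref{eq:R} is all one needs to know about $\Lie^{-1}$.
\end{rmk}

\subsection{Closed orbits and the partition function}

The flat supertrace $\str^\flat$ of an operator is obtained by restricting its kernel to the diagonal, applying $\str$, and integrating over $M$. The next lemma is Guillemin's trace formula \cite{Gui77}, combined with a cancellation that goes back to Ruelle \cite{Rue76}; compare \cite[Section 2.2 and Appendix B]{DZ16}.

\begin{lemma}\label{lem:trace}
Let $g$ be bounded, measurable, compactly supported in $(0,\infty)$, and smooth near every period. Then
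\[
\str^\flat(U_g\Pi)=(-1)^m\sum_{\gamma,j}\ell_\gamma\,\tr(\rho_\gamma^j)\,g(j\ell_\gamma).
\]
\end{lemma}

\begin{proof}
We have $(e^{-t\Lie}\omega)(x)=A_t(x)\,\omega(\varphi_{-t}x)$, where $A_t$ is the pullback of forms tensored with parallel transport along the flow. Times away from the periods contribute a kernel supported off the diagonal. We may therefore assume that $g$ is smooth and supported close to a single period $T$. The integral to be computed is
\[
\int_M\int_0^\infty g(t)\,\delta(\varphi_{-t}x-x)\,\str(A_t(x)\Pi)\,dt\,dx,
\]
and it is concentrated on the finitely many orbits with $j\ell_\gamma=T$. Near a point of such an orbit, choose coordinates $(s,z)\in\R\times\R^{2m}$ with $X=\partial_s$ and $\gamma=\{z=0\}$. For $t$ near $T$,
\[
\varphi_{-t}(s,z)=(s-t+\tau(z),\,h(z)),\qquad \tau(0)=T,\quad h(0)=0,
\]
and $dh(0)$ is conjugate to the hyperbolic map $H=d\varphi_{-T}|_{T_s\oplus T_u}$. So $(t,z)\mapsto(\tau(z)-t,h(z)-z)$ is a local diffeomorphism at $(T,0)$. The restriction to the diagonal is thus well defined, and
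\[
\delta(\varphi_{-t}x-x)=\frac{\delta(t-T)\,\delta(z)}{|\det(1-H)|}.
\]
The image of $\Pi$ is $\wedge^\bullet(T_s\oplus T_u)^*\otimes E$, so $\str(A_T\Pi)=\det(1-H)\tr\rho_\gamma^j$ on $\gamma$. Integration in $s$ around $\gamma$ gives the factor $\ell_\gamma$. Finally, writing $H=H_s\oplus H_u$,
\[
\det(1-H)=(-1)^m\det(H_s)\det(1-H_s^{-1})\det(1-H_u).
\]
This has sign $(-1)^m$, because $T_s$ is orientable and $H_s^{-1}$, $H_u$ have spectral radius less than one.
\end{proof}

Before turning to the diagrams, we note that this gives the formula for the partition function, as in \cite[Theorem 3.20]{SS23}. In the contact gauge, the Gaussian prescription of \cite[Definition 2.12]{SS23} reads $Z(S_\hbar,\sfL_X)=|\sdet^\flat D|$, with $D=\iota(\dn+\hbar W)|_{\ker\iota}$. When the flat supertrace of $e^{-tD}$ vanishes for small $t$, as it does here, $\sdet^\flat D$ is the continuation to $\lambda=0$ of
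\begin{equation}\label{eq:sdet}
\exp\Bigl(-\int_0^\infty t^{-1}e^{-\lambda t}\str^\flat(e^{-tD}\Pi)\,dt\Bigr),
\end{equation}
the supertrace being read as a distribution in $t$.

\begin{thm}\label{thm:PF}
The partition function in the contact gauge is $Z(S_\hbar,\sfL_X)=|\zeta_X(\hbar)|^{(-1)^m}$.
\end{thm}

\begin{proof}
From $\iota W\Pi=\Pi$ we get $D=\Lie+\hbar$. By Lemma \ref{lem:trace} and \eqref{eq:logzeta}, the expression \eqref{eq:sdet} equals $\zeta_X(\lambda+\hbar)^{(-1)^m}$.
\end{proof}

\subsection{Evaluation of the loops}

\begin{prop}\label{prop:loop}
For admissible $f$, with $N$-fold convolution power $f^{*N}$,
\[
w_N(f,W)=(-1)^m\sum_{\gamma,j}\ell_\gamma\,\tr(\rho_\gamma^j)\,f^{*N}(j\ell_\gamma).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:local} we may replace $W$ with $a$. Integrating out all variables but $x_1$ in \eqref{eq:weight} gives\footnote{For a smooth kernel in place of $P_f$ this is Fubini's theorem. Smooth kernels are sequentially dense among those with $\WF'$ in the closed cone $\Lambda_f$ of \eqref{eq:WFP}, and both sides are sequentially continuous on this space \cite[Section 8.2]{Hor}, \cite{BDH16}. Indeed, no pair in $\Lambda_f$ has a zero entry, and Appendix \ref{app:WF} shows that such pairs cannot form a closed cycle.} $w_N(f,a)=\str^\flat\bigl((P_fa)^N\bigr)$. Now $P_fa=U_f\Pi$, and $U_f$ preserves $\ker\iota$, so
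\[
(P_fa)^N=U_f^N\,\Pi=U_{f^{*N}}\Pi .
\]
Every point of $\ssupp f^{*N}$ is a sum of $N$ points of $\ssupp f$, and hence is not a period. Lemma \ref{lem:trace} therefore applies to $g=f^{*N}$.
\end{proof}

\subsection{Summation of the loops}

Take $f=e^{-\lambda t}\chi_k$ as in Definition \ref{def:exp}. Then $f^{*N}=e^{-\lambda t}\chi_k^{*N}$. For each $T>0$, the numbers $\chi_k^{*N}(T)$ lie between $0$ and $T^{N-1}/(N-1)!$, and tend to the upper bound as $k\to\infty$. Insert Proposition \ref{prop:loop} into \eqref{eq:Gamma}. For $\Re\lambda>C+|\hbar|$, the resulting sum over $N,\gamma,j$ for $\Gamma(f)/\hbar$ is dominated, uniformly in $k$, by
\[
r\sum_{\gamma,j}\frac{e^{-j\ell_\gamma\Re\lambda}}{j}\sum_{N\ge1}\frac{(|\hbar|j\ell_\gamma)^N}{N!}\le r\sum_{\gamma,j}e^{-Cj\ell_\gamma}<\infty .
\]
So the limit $\Gamma^\lambda$ exists, is independent of the cutoffs, and may be summed over $N$ first:
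\begin{align*}
\frac{\Gamma^\lambda}{\hbar}
&=(-1)^m\sum_{\gamma,j}\frac{\tr\rho_\gamma^j}{j}\,e^{-\lambda j\ell_\gamma}\sum_{N\ge1}\frac{(-1)^{N-1}(\hbar j\ell_\gamma)^N}{N!}\\
&=(-1)^m\sum_{\gamma,j}\frac{\tr\rho_\gamma^j}{j}\,e^{-\lambda j\ell_\gamma}\bigl(1-e^{-\hbar j\ell_\gamma}\bigr)
=(-1)^m\bigl(\log\zeta_X(\lambda+\hbar)-\log\zeta_X(\lambda)\bigr).
\end{align*}
The coefficient of $\hbar^N$ is $(-1)^m\partial_\lambda^{N-1}(\zeta_X'/\zeta_X)/N!$. By Theorem \ref{thm:input} it is meromorphic on $\mathbb C$ and regular at $\lambda=0$. Hence $\Gamma^0/\hbar$ is the Taylor series of $(-1)^m\log(\zeta_X(\hbar)/\zeta_X(0))$ at $\hbar=0$. Exponentiating, we have proved \cite[Theorem 3.27]{SS23}:

\begin{thm}\label{thm:main}
Let $M$ be a closed contact manifold of dimension $2m+1$, whose Reeb vector field $X$ is Anosov with orientable stable and unstable bundles. Let $E$ be a flat unitary bundle for which $0$ is not a Pollicott--Ruelle resonance. Then the expectation value of $e^{i\digamma_X}$ in the contact gauge is well defined, and
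\[
\bigl\langle e^{i\digamma_X}\bigr\rangle_{\sfL_X}=\left(\frac{\zeta_X(\hbar)}{\zeta_X(0)}\right)^{(-1)^m}.
\]
The series on the left converges for small $\hbar$, and the identity continues it meromorphically to all of $\mathbb C$.
\end{thm}

\appendix

\section{Proof of Proposition \ref{prop:WF}}\label{app:WF}

The dynamical facts used here are those of \cite[Appendix A]{SS23}. We arrange them so that one argument covers all diagrams.

Let $\Phi_t$ be the symplectic lift of $\varphi_t$ to $T^*M$. The bundle $\Sigma=\{\xi:\xi(X)=0\}$ is the direct sum of the invariant bundles $E_s^*$ and $E_u^*$, which annihilate $\R X\oplus T_s$ and $\R X\oplus T_u$ respectively. By hyperbolicity, $\Phi_T$ fixes no nonzero element of $\Sigma$ when $T>0$. For a kernel $K$, let $\WF'(K)=\{(\eta,\xi):(\eta,-\xi)\in\WF(K)\}$.

As a distribution on $\R\times M\times M$, the kernel of $e^{-t\Lie}$ is a delta function on the graph of the flow. Its wavefront set consists of conormals, which have spatial part $(\Phi_t\xi,-\xi)\neq0$ and time component $-\xi(X)$. Multiplication by $f(t)$ can alter the time component only over $\ssupp f$, and integration in $t$ retains only the covectors whose time component is zero \cite[Theorems 8.2.10 and 8.2.12]{Hor}. Thus
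\begin{equation}\label{eq:WFP}
\WF'(P_f)\subset\Lambda_f=\bigl\{(\Phi_t\xi,\xi):\ \xi\ne0,\ t\in\supp f,\ \text{and either }\xi\in\Sigma\text{ or }t\in\ssupp f\bigr\}.
\end{equation}
For the vertex $Y$ we have
\begin{equation}\label{eq:WFY}
\WF'(Y)\subset\{(\xi,\xi)\}\ \cup\ \{(\Phi_t\xi,\xi):t\ge0,\ \xi\in\Sigma\}\ \cup\ (E_u^*\times E_s^*).
\end{equation}
For $Y=a$ only the first set occurs. For $Y=W$, this is the bound on $\WF'(\Lie^{-1})$ of \cite[Proposition 3.3]{DZ16} (see \cite{DG16} for general bundles), since composition with $\dn$ does not enlarge wavefront sets.

Call a pair in $E_u^*\times E_s^*$ a \emph{jump}. In particular, any pair of zero covectors is a jump. Suppose that \eqref{eq:criterion} fails for a loop. By the bound for tensor products \cite[Theorem 8.2.9]{Hor}, there is a cyclic sequence of covectors $\xi_i$, not all zero, whose steps $(\xi_{i+1},\xi_i)$ alternate between vertices and edges. Each step is zero or lies in the corresponding set \eqref{eq:WFY} or \eqref{eq:WFP}. For a chain we get a sequence that begins and ends with zero, because the external fields are smooth, and we close it with a jump. In both cases, every step that is not a jump has the form $\xi_{i+1}=\Phi_{t_i}\xi_i\neq0$ with $t_i\ge0$.

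If there is a jump, then going back from any $\xi_i$ to the nearest one shows that $\xi_i\in E_u^*$, and going forward to the nearest one shows that $\xi_i\in E_s^*$. So all $\xi_i$ vanish, a contradiction.

If there is none, then $\Phi_T\xi_i=\xi_i\ne0$ with $T=\sum t_i>0$. So $T$ is a period, and no $\xi_i$ lies in $\Sigma$. By \eqref{eq:WFY} and \eqref{eq:WFP}, this forces $t_i=0$ at the vertices and $t_i\in\ssupp f$ along the edges, contradicting admissibility. \qed

\begin{rmk}[Sharp cutoffs]
In \cite[Proposition 3.23]{SS23} the criterion \eqref{eq:criterion} is stated for all $0\le L_1<L_2<\infty$, but the endpoints impose some restriction. For $f=\mathbf 1_{[0,L]}$ we have $\Lie P_f=\iota-\iota e^{-L\Lie}$, so $\WF'(P_f)$ contains the diagonal. So does $\WF'(W)$, by Lemma \ref{lem:local}, and \eqref{eq:criterion} fails for loops. The scale $L_1=0$ must therefore be reached as a limit of weights. This is the procedure of \cite[Remark 2.16]{SS23} and of Definition \ref{def:exp}.
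\end{rmk}

\begin{thebibliography}{DGRS20}

\bibitem[BDH16]{BDH16} C.~Brouder, N.~V.~Dang and F.~H\'elein, \emph{Continuity of the fundamental operations on distributions having a specified wave front set}, Studia Math. \textbf{232} (2016), 201--226.

\bibitem[BL07]{BL07} O.~Butterley and C.~Liverani, \emph{Smooth Anosov flows: correlation spectra and stability}, J. Mod. Dyn. \textbf{1} (2007), 301--322.

\bibitem[Cos11]{Cos11} K.~Costello, \emph{Renormalization and Effective Field Theory}, Amer. Math. Soc., 2011.

\bibitem[DGRS20]{DGRS20} N.~V.~Dang, C.~Guillarmou, G.~Rivi\`ere and S.~Shen, \emph{The Fried conjecture in small dimensions}, Invent. Math. \textbf{220} (2020), 525--579.

\bibitem[DG16]{DG16} S.~Dyatlov and C.~Guillarmou, \emph{Pollicott--Ruelle resonances for open systems}, Ann. Henri Poincar\'e \textbf{17} (2016), 3089--3146.

\bibitem[DZ16]{DZ16} S.~Dyatlov and M.~Zworski, \emph{Dynamical zeta functions for Anosov flows via microlocal analysis}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 543--577.

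\bibitem[GLP13]{GLP13} P.~Giulietti, C.~Liverani and M.~Pollicott, \emph{Anosov flows and dynamical zeta functions}, Ann. of Math. \textbf{178} (2013), 687--773.

\bibitem[Gui77]{Gui77} V.~Guillemin, \emph{Lectures on spectral theory of elliptic operators}, Duke Math. J. \textbf{44} (1977), 485--517.

\bibitem[HKS20]{HKS20} C.~Hadfield, S.~Kandel and M.~Schiavina, \emph{Ruelle zeta function from field theory}, Ann. Henri Poincar\'e \textbf{21} (2020), 3835--3867.

\bibitem[H\"or90]{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem[MS26]{MS26} G.~Molinari and M.~Schiavina, \emph{Milnor metric for Morse--Smale flows from field theory}, arXiv:2607.24238.

\bibitem[Rue76]{Rue76} D.~Ruelle, \emph{Zeta-functions for expanding maps and Anosov flows}, Invent. Math. \textbf{34} (1976), 231--242.

\bibitem[SS23]{SS23} M.~Schiavina and T.~Stucker, \emph{Perturbative BF theory in axial, Anosov, gauge}, arXiv:2306.14681.

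\bibitem[SS25]{SS25} M.~Schiavina and T.~Stucker, \emph{On the local constancy of regularized superdeterminants along special families of differential operators}, arXiv:2505.03404.

\bibitem[Sch78]{Sch78} A.~S.~Schwarz, \emph{The partition function of degenerate quadratic functional and Ray--Singer invariants}, Lett. Math. Phys. \textbf{2} (1978), 247--252.

\end{thebibliography}

\end{document}
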